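\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\ubl}{ubl}

\title{An Effective Structure Theorem for Generic Initial Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kuzmanovski showed that regular sequences force a staircase shape on the generic initial ideal when the initial degree is large compared with the number of generators.
We prove such a theorem for every homogeneous ideal and every degree.
It gives linear thresholds in Kuzmanovski's theorems, with optimal leading terms and no dependence on the number of variables.
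\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $K$ is a field of characteristic $0$ and $R=K[x_1,\dots,x_n]$ with $n\geq 3$.
Ideals are homogeneous, and $\gin(I)$ is the generic initial ideal of $I$ for the revlex order.
Section \ref{Background} collects the standard facts that we use.

A regular sequence in $I_d$ usually disappears on passing to $\gin(I)_d$.
Kuzmanovski \cite{Kuz} discovered that its length can still be seen there, as a lower bound for the steps between adjacent rows of monomials.
His theorems are asymptotic.
The numbers of generators and a range of degrees are fixed first, and the initial degree must then exceed a constant, which is produced by a recursion involving $n$.
He raises the problem of finding the sharp constant.

In this paper we remove the asymptotic hypothesis.
Theorem \ref{Main} is a single inequality that holds for all ideals.
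From it and from its proof we obtain explicit forms of \cite[Theorems 1.1, 1.2 and 1.12]{Kuz}; see Theorems \ref{Bottom}, \ref{Type} and \ref{CI}.

\subsection{The Structure Theorem}
For $e=(e_3,\dots,e_n)\in\N^{n-2}$ write $x^e=x_3^{e_3}\cdots x_n^{e_n}$ and $|e|=e_3+\cdots+e_n$.
For $3\leq r\leq n$ let $\eps_r$ be the vector with $x^{\eps_r}=x_r$.
{\it Row $e$} in degree $d$ consists of the monomials $x_1^{d-|e|-k}x_2^kx^e$ with $0\leq k\leq d-|e|$.
It is {\it full} if all of them lie in $\gin(I)$.
Row $0$ is the {\it bottom row}.

Following \cite{Kuz}, a monomial $m\in\gin(I)$ of row $e$ is {\it $(r,e)$-uncovered} if $x_2\mid m$ and $x_rm/x_2\notin\gin(I)$.
The number of these in degree $d$ is the {\it uncovered bottom length} $\ubl_I^{(r,e)}(d)$, and $\ubl_I(d)=\ubl_I^{(3,0)}(d)$.
In \cite{Kuz} it is assumed that $e_{r+1}=\cdots=e_n=0$, but we allow any $e$.

Let $\lambda_I(d)$ be the largest length of a regular sequence in $I_d$.
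Let $\nu_I(e)$ be the first degree in which row $e$ is full, or $\infty$ if there is none.

\begin{thm}\label{Main}
For every ideal $I$, every $r\in\{3,\dots,n\}$, every $e\in\N^{n-2}$ and every $d>|e|$,
\begin{align*}
\ubl_I^{(r,e)}(d)\geq\min\bigl\{\lambda_I(d-|e|)-1,\ \nu_I(e+\eps_r)-d\bigr\}.
\end{align*}
\end{thm}

The second term cannot be omitted.
Put $\ell=\lambda_I(d-|e|)$ and $\nu=\nu_I(e+\eps_r)$, and suppose $\ell\geq2$.
If $d\geq\nu$, then every monomial of row $e$ is covered.
So the inequality $\ubl_I^{(r,e)}(d)\geq\ell-1$ is true when $d\leq\nu-\ell+1$ and false when $d\geq\nu$.
For a given ideal and row, this decides it in all but at most $n-2$ degrees.

\subsection{Explicit Thresholds}
Theorem 1.1 of \cite{Kuz} says that if $I$ is generated by $\delta$ independent forms of degree $d\geq D_{\delta,n}$, and $I_d$ contains a regular sequence of length $\ell$, then $\ubl_I(d)\geq\ell-1$.
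Let $h_I(d)$ be the number of monomials of the bottom row in degree $d$ that are not in $\gin(I)$.
This is the Hilbert function of $R/I$ modulo $n-2$ general linear forms.

\begin{thm}\label{Bottom}
Suppose that $I_d$ contains a regular sequence of length $\ell\geq2$.
Then $\ubl_I(d)\geq\ell-1$ under either of the following conditions.
\begin{enumerate}
\item $h_I(d)>\binom{\ell-1}{2}$.
\item $\dim I_d\leq 2d-\ell(\ell-2)$.
\end{enumerate}
\end{thm}

Thus $d\geq(\delta+\ell(\ell-2))/2$ is enough.
The conclusion can fail when $\dim I_d=2d+3-\ell$, so the bound in (2) is within $(\ell-1)(\ell-2)$ of the best possible.
It is exactly sharp for $\ell=2$, and for $\ell=3$ and every odd $d\geq3$; see Section \ref{Sharpness}.

To state the next result, let $\alpha(I)$ be the initial degree of $I$.
As in \cite{Kuz}, $I$ has {\it type} $v=(a_1,\dots,a_\ell,b_0,\dots,b_t)$ if it contains a regular sequence of degrees $\alpha(I)+a_1\leq\cdots\leq\alpha(I)+a_\ell$ and has $b_i$ minimal generators of degree $\alpha(I)+i$ for $0\leq i\leq t$.
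Let $\gamma_I(d)$ be the number of indices $i$ with $\alpha(I)+a_i\leq d$.
Theorem 1.2 of \cite{Kuz} gives the conclusion below when $\alpha(I)$ is sufficiently large in terms of $v$ and $n$.

\begin{thm}\label{Type}
Let $I$ have type $v$ with $\ell\geq2$, and suppose that
\begin{align*}
\alpha(I)\geq\sum_{i=0}^t b_i\left(t-i+\ell-\tfrac32\right)-(t+\ell-2).
\end{align*}
Then $\ubl_I^{(r,e)}(\alpha(I)+k)\geq\gamma_I(\alpha(I)+k-|e|)-1$ for all $r$ and $e$ and all $k$ with $|e|\leq k\leq t$.
\end{thm}

For an ideal with $\delta$ generators, all of the same degree, the threshold is $(\delta-1)(t+\ell-2)+\delta/2$.
Proposition \ref{TypeSharp} shows that any valid threshold exceeds $(\delta-1)t$.
Hence the error is bounded independently of $t$.

\subsection{Complete Intersections and Lefschetz Properties}
For a complete intersection of degrees $d_1\leq\cdots\leq d_\ell$, put
\begin{align*}
q(k)=\sum_{i=1}^{\ell}\max\{0,\,k-d_i+1\}.
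\end{align*}
Here $\lambda_I(k)=q(k)-q(k-1)$ is the number of $d_i\leq k$.
We take $\binom a2=0$ for $a\leq1$.

\begin{thm}\label{CI}
Let $I$ be such a complete intersection, and let $m\geq d_1$ satisfy
\begin{align*}
q(m)+\binom{\lambda_I(m)-2}{2}\leq m+1.
\end{align*}
Then in degrees $\leq m$ the ideal $\gin(I)$ is generated by the monomials $x_1^{k-i}x_2^i$ with $k\leq m$ and $0\leq i<q(k)$.
Furthermore, if $g_3,\dots,g_n$ are general linear forms, $3\leq p\leq n$ and $k\leq m$, then multiplication by $g_p$ on $R/(I,g_{p+1},\dots,g_n)$ is injective from degree $k-1$ to degree $k$.
\end{thm}

These are the generators found in \cite[Theorem 1.12]{Kuz} for large $d_1$.
The description requires $q(m)\leq m+1$, since the bottom row has only $m+1$ monomials.
So our range is exact for $\ell\leq3$, and in general it differs from the largest conceivable one only by the binomial term.

\subsection{Some History}
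The closest earlier work is \cite{Kuz}, to which the invariants and the form of the inequality are due.
We do not use its results.
That paper applies its structure theorem to cases of the Eisenbud--Green--Harris conjecture and to Betti numbers.
Proofs of the full Eisenbud--Green--Harris and lex-plus-powers conjectures in characteristic $0$ have since been announced \cite{OA1,OA2}, and we do not return to those applications.

Two ideas in our proof are classical.
The first is to differentiate with respect to the general coordinates, as in the work of Green \cite{Green}, Fl{\o}ystad \cite{Flo}, and Fl{\o}ystad and Stillman \cite{FS}.
Lemma \ref{Rules}(2) is a form of their results.
The second is the descent argument behind the Grauert--M\"ulich theorem and Spindler's extension of it to higher rank; see \cite[Chapter II, \S2]{OSS}.
That theorem concerns semistable bundles, and the syzygy sheaf of an arbitrary $I_d$ need not be semistable.
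We use exactness of the Koszul complex in place of semistability, and we run the descent on each row of $\gin(I)$.

The Grauert--M\"ulich theorem was applied to Lefschetz properties in \cite{HMNW,BK,BMR}.
For Artinian complete intersections, Theorem \ref{CI} follows from \cite{HMNW} when $n=3$.
When the degrees are equal, or more generally when the syzygy bundle is semistable, it is essentially what the argument of Beorchia and Mir\'o-Roig \cite{BMR} gives.
Our statement covers arbitrary degrees.
For one linear form and equal degrees $d$, Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN1,BMMN2} prove injectivity up to degree $(3d-1)/2$.
We do not improve that result.

\subsection{Organization of the Paper}
Section \ref{Background} fixes notation.
In Section \ref{RowSpaces} we attach to each row a space of polynomials in one variable, and determine how these spaces behave under differentiation.
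Section \ref{Descent} contains the key result, Theorem \ref{Dichotomy}.
We deduce Theorems \ref{Main}, \ref{Bottom} and \ref{Type} in Section \ref{Proofs}, and Theorem \ref{CI} in Section \ref{CISection}.
Section \ref{Sharpness} gives the examples, and Section \ref{Questions} states what remains open.

\section{Background Definitions and Notation}\label{Background}
We use the following facts from \cite[\S15.7 and \S15.9]{Eis}.
The ideal $\gin(I)$ has the same Hilbert function as $I$, and $\gin(I)_d$ depends only on $I_d$.
It is {\it strongly stable}: replacing a factor $x_j$ of one of its monomials by $x_i$ with $i<j$ gives another of its monomials.
For general linear forms $g_{p+1},\dots,g_n$, the rings $R/(I,g_{p+1},\dots,g_n)$ and $R/(\gin(I),x_{p+1},\dots,x_n)$ have the same Hilbert function.

Let $w_e(d)$ be the number of monomials of $\gin(I)$ in row $e$ and degree $d$.
By strong stability they are the ones in which the exponent of $x_2$ is less than $w_e(d)$.
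Therefore
\begin{equation}\label{ublFormula}
\ubl_I^{(r,e)}(d)=\max\{0,\ w_e(d)-w_{e+\eps_r}(d)-1\},\qquad h_I(d)=d+1-w_0(d).
\end{equation}
Row $e$ is full in degree $d$ exactly when $x_2^{d-|e|}x^e\in\gin(I)$, that is, when $d\geq\nu_I(e)$.

Write $e\prec e'$ if the last nonzero entry of $e'-e$ is positive.
This is a total order compatible with addition, and its first two elements are $0$ and $\eps_3$.
In a fixed degree, the revlex order lists the monomials from largest to smallest by taking the rows in increasing order for $\prec$, and each row by increasing powers of $x_2$.

Since $K$ is infinite, $\lambda_I(d)$ is the height of the ideal generated by $I_d$.
In particular $\gamma_I(d)\leq\lambda_I(d)$.
We also need exactness of the Koszul complex.

\begin{thm}[{\cite[Theorem 17.4]{Eis}}]\label{Koszul}
Let $f=(f_1,\dots,f_N)\in R^N$, and suppose that the $f_i$ generate a proper ideal containing a regular sequence of length $\ell$.
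If $1\leq\kappa<\ell$ and $\omega\in\bigwedge^\kappa R^N$ satisfies $f\wedge\omega=0$, then $\omega=f\wedge\eta$ for some $\eta\in\bigwedge^{\kappa-1}R^N$.
\end{thm}

\section{Row Spaces}\label{RowSpaces}
Let $u_a=(u_{a1},\dots,u_{an})$, for $1\leq a\leq n$, be vectors of independent indeterminates, and let $F=K(u_1,\dots,u_n)$.
For $f\in R$ put
\begin{align*}
\tilde f=f(x_1u_1+\cdots+x_nu_n)\in F[x_1,\dots,x_n],\qquad \pi(f)=f(u_1+yu_2)\in F[y].
\end{align*}
The $F$-span $\tilde I$ of the $\tilde f$ with $f\in I$ is an ideal.
Its initial monomials are the monomials of $\gin(I)$.
Indeed, in each degree they are determined by ranks of matrices with entries in $K[u_1,\dots,u_n]$, and a general specialization preserves these ranks.

Write a form $G\in F[x_1,\dots,x_n]$ as $\sum_eG_ex^e$ with $G_e\in F[x_1,x_2]$.
We say that $G$ has {\it order at least $e$} if $G_{e'}=0$ for all $e'\prec e$.
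Define the {\it row space}
\begin{align*}
B^e_m=\{G_e(1,y)\mid G\in\tilde I_{m+|e|}\text{ has order at least }e\}\subseteq F[y]_{\leq m}.
\end{align*}
The monomial $x_1^{m-k}x_2^kx^e$ lies in $\gin(I)$ exactly when some element of $B^e_m$ vanishes to order exactly $k$ at $y=0$.
Hence
\begin{equation}\label{RowDim}
\dim B^e_m=w_e(m+|e|).
\end{equation}
Note that $B^0_m$ is the $F$-span of $\pi(I_m)$.

Let $\partial_{ab}=\partial/\partial u_{ab}$.
Let $z$ be a new indeterminate, and let $\tau$ be the automorphism of $F(z)$ that sends $u_1$ to $u_1+zu_2$ and fixes $K,z,u_2,\dots,u_n$.
Both $\partial_{ab}$ and $\tau$ act on polynomials and vectors through their coefficients.
For an $F$-vector space $V$ we write $V(z)=F(z)\otimes_FV$.

\begin{lem}\label{Rules}
For all $e$, $m$, $r$ and $b$ the following hold.
\begin{enumerate}
\item $B^0_m\subseteq B^e_m$ and $B^e_m+yB^e_m\subseteq B^e_{m+1}$.
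\item $B^{e+\eps_r}_m+yB^{e+\eps_r}_m\subseteq B^e_{m+1}$.
\item $(\partial_{2b}-y\partial_{1b})B^e_m\subseteq B^e_{m+1}$, and $\partial_{ab}B^e_m\subseteq B^e_{m+1}$ for $a\geq3$.
\item $\tau(B^e_m(z))=\{g(y+z)\mid g(y)\in B^e_m(z)\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), multiply elements of $\tilde I$ by $x^e$, by $x_1$ and by $x_2$.

For $f\in R$ let $f^{(b)}=\partial f/\partial x_b$.
The chain rule gives
\begin{equation}\label{Chain}
\partial_{ab}\tilde f=x_a\widetilde{f^{(b)}},\qquad
\frac{\partial\tilde f}{\partial x_r}=\sum_b u_{rb}\widetilde{f^{(b)}}.
\end{equation}
For (2), take $a\in\{1,2\}$ and consider the derivation $T=\sum_bu_{rb}\partial_{ab}-x_a\,\partial/\partial x_r$.
It kills every $\tilde f$ by \eqref{Chain}, and it maps $F$ to $F$.
So it preserves each $\tilde I_k$.
If $G$ has order at least $e+\eps_r$, then $TG$ has order at least $e$ and $(TG)_e=-(e_r+1)x_aG_{e+\eps_r}$.
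This proves (2).

For (3), take $a\geq2$ and consider the derivation $D=x_1\partial_{ab}-x_a\partial_{1b}$.
It kills every $\tilde f$ by \eqref{Chain}, and it maps $F$ to linear forms.
So $D\tilde I_k\subseteq\tilde I_{k+1}$.
If $G$ has order at least $e$, then so does $DG$.
Moreover $(DG)_e=x_1\partial_{2b}G_e-x_2\partial_{1b}G_e$ when $a=2$, and $(DG)_e=x_1\partial_{ab}G_e$ when $a\geq3$.
This proves (3).

For (4), let $\sigma$ be the $F(z)$-linear substitution $x_2\mapsto x_2+zx_1$.
Then $\tau(\tilde f)=\sigma(\tilde f)$ for all $f\in R$, and so $\tau(\tilde I_k(z))=\sigma(\tilde I_k(z))$.
Both $\tau$ and $\sigma$ are bijective and act on each $G_e$ separately.
The formation of $B^e_m$ commutes with extension of the field, so (4) follows.
\end{proof}

\section{A Grauert--M\"ulich Argument for Rows}\label{Descent}
In this section we fix a row $e$ and write $B_m=B^e_m$.
We also fix $j\geq1$ such that $I_j$ contains a regular sequence of length $\ell\geq2$.
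Let $f_1,\dots,f_N$ be a basis of $I_j$, and put
\begin{align*}
\phi(y)=(\phi_1(y),\dots,\phi_N(y))=(\pi(f_1),\dots,\pi(f_N)).
\end{align*}
Each $\phi_i$ has degree exactly $j$ and lies in $B_j$.
For $m\geq j-1$ define
\begin{align*}
P_m=\{c\in F^N\mid c\cdot\phi(y)\in yB_m\},\qquad \kappa_m=N-\dim P_m.
\end{align*}
Then $P_m\subseteq P_{m+1}$, so the sequence $\kappa_m$ is nonincreasing, and
\begin{equation}\label{KappaDim}
\kappa_m=\dim\,(B^0_j+yB_m)/yB_m.
\end{equation}
Let $Q_m\subseteq F^N$ be the orthogonal complement of $P_m$ for the dot product.
It has dimension $\kappa_m$ and contains $\phi(0)$.

The plan is as follows.
If $\kappa_m=\kappa_{m+1}$, then $Q_m$ depends only on the point $u_1$, and not on the line through it.
Moving the point along the line shows that the Pl\"ucker coordinates of $Q_m$ have degree less than $j$.
The Koszul complex rules this out unless $\kappa_m\geq\ell$.

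\begin{lem}\label{Descend}
If $\kappa_m=\kappa_{m+1}$, then $Q_m$ has a basis with entries in $K(u_1)$.
\end{lem}
\begin{proof}
We first show that $\partial_{ab}P_m\subseteq P_{m+1}$ for $a\geq2$.
Let $c\cdot\phi=yg$ with $g\in B_m$.
The derivation $\partial_{2b}-y\partial_{1b}$ kills $y$ and $\phi$.
Applying it gives
\begin{align*}
(\partial_{2b}c)\cdot\phi=y\bigl((\partial_{2b}-y\partial_{1b})g+(\partial_{1b}c)\cdot\phi\bigr).
\end{align*}
The right side lies in $yB_{m+1}$, by Lemma \ref{Rules}(3) and because $B_j\subseteq B_{m+1}$.
For $a\geq3$, the derivation $\partial_{ab}$ kills $y$ and $\phi$, so $(\partial_{ab}c)\cdot\phi=y\,\partial_{ab}g\in yB_{m+1}$.

By hypothesis $P_m=P_{m+1}$, so $P_m$ is stable under these derivations.
Take its basis in reduced row echelon form.
A derivative of a basis vector lies in $P_m$ and vanishes in every pivot position, so it is zero.
Since the characteristic is $0$, the basis has entries in $K(u_1)$.
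Thus $P_m$ is defined over $K(u_1)$, and so is $Q_m$.
\end{proof}

\begin{lem}\label{Line}
Let $g_1,\dots,g_k\in K[u_1]$ have greatest common divisor $1$ and maximal total degree $c$.
Then the polynomials $g_i(u_1+zu_2)\in F[z]$ have greatest common divisor $1$ and maximal degree $c$.
\end{lem}
\begin{proof}
The map $\tau$ restricts to an automorphism of $K[u_1,\dots,u_n,z]$, so the $\tau(g_i)$ have no common factor in this ring.
By Gauss's lemma they have none in $F[z]$.
If $g_i\neq0$, the leading coefficient of $\tau(g_i)$ in $z$ is the top degree form of $g_i$ evaluated at $u_2$.
\end{proof}

Let $B_m^\perp$ be the space of $F$-linear functionals on $F[y]_{\leq m}$ that vanish on $B_m$.
For $\theta\in B_m^\perp$ define
\begin{align*}
\psi_\theta(z)=\theta\left(\frac{\phi(y)-\phi(z)}{y-z}\right)\in F[z]^N,
\end{align*}
where $\theta$ is applied to the coefficient of each power of $z$ in each entry.
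This makes sense because $j-1\leq m$.
The entries of $\psi_\theta$ have degree less than $j$.

\begin{lem}\label{Frame}
Let $m\geq j-1$.
\begin{enumerate}
\item The space $\tau(Q_m(z))$ is spanned by $\phi(z)$ and the vectors $\psi_\theta(z)$ with $\theta\in B_m^\perp$.
\item If $B_m\neq F[y]_{\leq m}$, then $\kappa_m\geq2$.
\item For $s\geq1$ and $\theta_1,\dots,\theta_s\in B_m^\perp$, the coordinates of $\phi(z)\wedge\psi_{\theta_1}(z)\wedge\cdots\wedge\psi_{\theta_s}(z)$ have degree less than $j$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\tau(\phi(y))=\phi(y+z)$.
By Lemma \ref{Rules}(4), a vector $c$ lies in $\tau(P_m(z))$ if and only if $c\cdot\phi(y+z)=y\,g(y+z)$ for some $g\in B_m(z)$.
Replacing $y$ by $y-z$, this says that $c\cdot\phi(y)\in(y-z)B_m(z)$.
Equivalently, $c\cdot\phi(z)=0$ and $c\cdot\psi_\theta(z)=0$ for all $\theta\in B_m^\perp$.
Taking orthogonal complements gives (1).

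For (2), choose $0\neq\theta\in B_m^\perp$, and suppose that $\psi_\theta$ is an $F(z)$-multiple of $\phi(z)$.
The $f_i$ have no common factor because $\ell\geq2$.
By Lemma \ref{Line} neither do the $\phi_i(z)$, so the multiplier is a polynomial in $z$.
Comparing degrees gives $\psi_\theta=0$.
Hence $\theta$ kills the coefficients of the powers of $z$ in $(\phi_1(y)-\phi_1(z))/(y-z)$.
These are polynomials in $y$ of degrees exactly $0,1,\dots,j-1$.
The functional $\theta$ also kills $y^k\phi_1(y)\in B_m$ for $0\leq k\leq m-j$.
Together these polynomials span $F[y]_{\leq m}$, a contradiction.
So $\phi(z)$ and $\psi_\theta(z)$ are independent, and (2) follows from (1).

For (3), extend $\theta\in B_m^\perp$ in any way to a functional on $F[y]$.
Expanding $1/(z-y)=\sum_{k\geq0}y^kz^{-k-1}$ gives the identity
\begin{align*}
\psi_\theta(z)=\Bigl(\sum_{k\geq0}\theta(y^k)z^{-k-1}\Bigr)\phi(z)-\sum_{k\geq0}\theta\bigl(y^k\phi(y)\bigr)z^{-k-1}
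\end{align*}
in $F((z^{-1}))^N$.
The first term is a multiple of $\phi(z)$ and does not contribute to the wedge product.
The second has degree at most $-1$.
So the wedge product has degree at most $j-s$.
\end{proof}

\begin{thm}\label{Dichotomy}
Let $m\geq j-1$ and suppose that $B_m\neq F[y]_{\leq m}$.
Then $\kappa_m\geq2$, and either $\kappa_m\geq\ell$ or $\kappa_m>\kappa_{m+1}$.
\end{thm}
\begin{proof}
Put $\kappa=\kappa_m$.
By Lemma \ref{Frame}(2) we have $\kappa\geq2$.
Assume to the contrary that $\kappa<\ell$ and $\kappa=\kappa_{m+1}$.
By Lemma \ref{Descend}, the line $\bigwedge^\kappa Q_m$ is spanned by a vector $\omega$ whose coordinates lie in $K[u_1]$ and have greatest common divisor $1$.

The line $\bigwedge^\kappa\tau(Q_m(z))$ is then spanned by $\tau(\omega)=\omega(u_1+zu_2)$.
By Lemma \ref{Frame}(1) it is also spanned by a vector
\begin{align*}
\Omega=\phi(z)\wedge\psi_{\theta_1}(z)\wedge\cdots\wedge\psi_{\theta_{\kappa-1}}(z),
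\end{align*}
whose coordinates are polynomials in $z$.
By Lemma \ref{Line} the coordinates of $\tau(\omega)$ have no common factor in $F[z]$, so $\Omega$ is a nonzero polynomial multiple of $\tau(\omega)$.
By Lemma \ref{Frame}(3) and Lemma \ref{Line}, every coordinate of $\omega$ has total degree less than $j$.

Now identify $K[u_1]$ with $R$, so that $\phi(0)$ becomes $f=(f_1,\dots,f_N)$.
Since $\phi(0)\in Q_m$, we have $f\wedge\omega=0$.
By Theorem \ref{Koszul}, the coordinates of $\omega$ lie in the ideal $(f_1,\dots,f_N)$.
This ideal contains no nonzero polynomial of degree less than $j$.
Hence $\omega=0$, a contradiction.
\end{proof}

\section{Generic Initial Ideals and Regular Sequences}\label{Proofs}
We first apply Theorem \ref{Dichotomy} to the row that does the covering.

\begin{proof}[Proof of Theorem \ref{Main}]
Put $j=d-|e|$ and $\ell=\lambda_I(j)$, and let $s$ be the minimum in the statement.
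We may assume $s\geq1$, so that $\ell\geq s+1\geq2$.
Use Section \ref{Descent} with the row $e+\eps_r$, so $B_m=B^{e+\eps_r}_m$.
By Lemma \ref{Rules}(1) and (2) we have $B^0_j+yB_{j-1}\subseteq B^e_j$.
Hence \eqref{RowDim} and \eqref{KappaDim} give
\begin{align*}
w_e(d)-w_{e+\eps_r}(d)=\dim B^e_j-\dim B_{j-1}\geq\kappa_{j-1}.
\end{align*}
By \eqref{ublFormula} it is enough to show that $\kappa_{j-1}\geq s+1$.

This is clear if $\kappa_{j-1}\geq\ell$.
Otherwise $\kappa_m<\ell$ for all $m\geq j-1$.
Since $\nu_I(e+\eps_r)\geq d+s$, we have $B_m\neq F[y]_{\leq m}$ for $j-1\leq m\leq j+s-2$.
Theorem \ref{Dichotomy} now gives
\begin{align*}
\kappa_{j-1}>\kappa_j>\cdots>\kappa_{j+s-2}\geq2.
\end{align*}
Therefore $\kappa_{j-1}\geq s+1$.
\end{proof}

For the bottom row, the numbers $\kappa_m$ can be read from a Hilbert function.
This gives more precise information.

\begin{lem}\label{Tail}
Suppose that $I_d$ contains a regular sequence of length $\ell\geq2$.
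\begin{enumerate}
\item If $h_I(d-1)-h_I(d)\leq\ell-2$, then $h_I(d-1)\leq\binom{\ell-1}{2}$.
\item If $\ubl_I(d)\leq\ell-2$, then $h_I(d)\leq\binom{\ell-1}{2}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $I$ is generated in degrees $\leq d$.
Use Section \ref{Descent} with the row $0$ and $j=d$.
For $m\geq d-1$ we have $B_{m+1}=\sum_{k=0}^{m+1-d}y^kB_d$, and so $B_{m+1}=B_d+yB_m$.
By \eqref{KappaDim},
\begin{align*}
\kappa_m=\dim B_{m+1}-\dim B_m=1+h_I(m)-h_I(m+1).
\end{align*}

Suppose that $\kappa_p\leq\ell-1$ for some $p\geq d-1$.
By Theorem \ref{Dichotomy}, for $m\geq p$ and as long as $h_I(m)>0$, the differences $h_I(m)-h_I(m+1)$ are positive and strictly decreasing.
The first is at most $\ell-2$.
Hence $h_I$ reaches $0$, and
\begin{align*}
h_I(p)\leq(\ell-2)+(\ell-3)+\cdots+1=\binom{\ell-1}{2}.
\end{align*}
Taking $p=d-1$ proves (1).

For (2), let $W=B^{\eps_3}_{d-1}$.
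By Lemma \ref{Rules}(2), both $W$ and $yW$ lie in $B_d$.
The map $c\mapsto c\cdot\phi$ from $F^N$ to $B_d$ is onto, and the preimage of $yW$ is contained in $P_d$.
Therefore
\begin{align*}
\kappa_d\leq\dim B_d-\dim W=w_0(d)-w_{\eps_3}(d)\leq\ubl_I(d)+1\leq\ell-1,
\end{align*}
and we may take $p=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Bottom}]
Suppose that $\ubl_I(d)\leq\ell-2$.
Then $h_I(d)\leq\binom{\ell-1}{2}$ by Lemma \ref{Tail}(2), so (1) fails.
By \eqref{ublFormula} we have $w_{\eps_3}(d)\geq w_0(d)-(\ell-1)$.
Hence
\begin{align*}
\dim I_d\geq w_0(d)+w_{\eps_3}(d)\geq2\bigl(d+1-h_I(d)\bigr)-(\ell-1)\geq2d+1-\ell(\ell-2),
\end{align*}
so (2) fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Type}]
Put $\alpha=\alpha(I)$ and $m=\alpha+t+\ell-2$.
The conclusion involves only degrees $\leq\alpha+t$, so we may replace $I$ by the ideal generated by its elements of these degrees.
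We keep the original function $\gamma_I$.
It satisfies $\gamma_I(d)\leq\min\{\ell,\lambda_I(d)\}$ for $d\leq\alpha+t$.

The ring $F[x_1,\dots,x_n]/(x_3^2,x_4,\dots,x_n)$ has dimension $2k+1$ in degree $k$.
Its monomials form the rows $0$ and $\eps_3$, which come first in the revlex order.
So $w_0(m)+w_{\eps_3}(m)$ is the dimension of the image of $\tilde I_m$ in this ring.
The hypothesis on $\alpha$ gives
\begin{align*}
w_0(m)+w_{\eps_3}(m)\leq\sum_{i=0}^tb_i\bigl(2(t+\ell-2-i)+1\bigr)\leq2m.
\end{align*}
Thus these two rows are not both full, and $x_2^{m-1}x_3\notin\gin(I)$ by strong stability.
For the same reason no row $e'\neq0$ is full in degree $m$ or below.
Hence $\nu_I(e+\eps_r)-(\alpha+k)\geq\ell-1$ for all $k\leq t$, and Theorem \ref{Main} gives the claim.
\end{proof}

\section{Applications to Complete Intersections}\label{CISection}
\begin{proof}[Proof of Theorem \ref{CI}]
The functions $q(k)-k$ and $\lambda_I(k)$ are nondecreasing for $k\geq d_1$.
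So the hypothesis holds with any $k\in\{d_1,\dots,m\}$ in place of $m$.
Counting the multiples of the generators in $B^0_k$ gives $w_0(k)\leq q(k)$.
We prove equality for $k\leq m$ by induction.

Put $\lambda=\lambda_I(k)$.
If $\lambda\leq1$, then $I_k$ is zero or consists of the multiples of one form, and equality is clear.
If $\lambda\geq2$, the inductive hypothesis gives
\begin{align*}
h_I(k-1)=k-q(k)+\lambda\geq\binom{\lambda-2}{2}+\lambda-1>\binom{\lambda-1}{2}.
\end{align*}
By Lemma \ref{Tail}(1) we have $h_I(k-1)-h_I(k)\geq\lambda-1$.
That is, $w_0(k)\geq w_0(k-1)+\lambda=q(k)$.

Let $M\subseteq\gin(I)$ be the ideal generated by the monomials of $\gin(I)$ in $K[x_1,x_2]$.
For $k\leq m$,
\begin{align*}
\dim M_k=\sum_{|e|\leq k}q(k-|e|)=\sum_{i=1}^\ell\dim R_{k-d_i}\geq\dim I_k.
\end{align*}
Hence $M_k=\gin(I)_k$, which proves the first statement.

No generator of $M$ involves $x_p$ for $p\geq3$.
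So multiplication by $x_p$ on $R/(\gin(I),x_{p+1},\dots,x_n)$ is injective from degree $k-1$ to degree $k$ for $k\leq m$.
Injectivity is determined by the Hilbert functions of this ring and of its quotient by $x_p$.
These agree with the Hilbert functions of $R/(I,g_{p+1},\dots,g_n)$ and of its quotient by $g_p$.
The second statement follows.
\end{proof}

\section{Sharpness}\label{Sharpness}
Throughout this section $2\leq\ell\leq n$.

\begin{lem}\label{Truncate}
Let $J$ be generated by a general subspace $V\subseteq I_d$ of dimension $\delta$.
Then $\gin(J)_d$ is spanned by the $\delta$ largest monomials of $\gin(I)_d$, and $\lambda_J(d)=\min\{\delta,\lambda_I(d)\}$.
\end{lem}
\begin{proof}
Taking the coefficients of these $\delta$ monomials maps $\tilde I_d$ onto $F^\delta$.
The space $\tilde I_d$ is spanned by the $\tilde f$ with $f\in I_d$, so for general $V$ the map is bijective on $\tilde J_d$.
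Each nonzero element of $\tilde J_d$ then involves one of the $\delta$ monomials, and its initial monomial lies in $\gin(I)_d$.
So its initial monomial is one of them.
The last claim follows from prime avoidance.
\end{proof}

\begin{prp}\label{GenericSharp}
For $d\geq\ell-1$ there is an ideal $J$ generated in degree $d$ with $\dim J_d=2d+3-\ell$, $\lambda_J(d)\geq\ell$ and $\ubl_J(d)=\ell-2$.
\end{prp}
\begin{proof}
Apply Lemma \ref{Truncate} with $I_d=R_d$.
It gives $w_0(d)=d+1$ and $w_{\eps_3}(d)=d+2-\ell$.
\end{proof}

The next example shows that Theorem \ref{Bottom}(1) is false under the weaker hypothesis $h_I(d)>0$.
For $d=\ell$ the ideal is a known example of the failure of the weak Lefschetz property \cite{BK,MMN}, going back to Togliatti when $\ell=3$.

\begin{prp}\label{SkewSharp}
Let $d\geq\ell\geq3$ both be odd, and let $I=(x_1x_2\cdots x_\ell,\,x_1^d,\dots,x_\ell^d)$.
Then $\lambda_I(d)=\ell$, $h_I(d)\geq1$ and $\ubl_I(d)\leq\ell-2$.
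If $\ell=3$, there is an ideal $J$ generated in degree $d$ with $\dim J_d=2d-2$, $\lambda_J(d)=3$ and $\ubl_J(d)=1$.
\end{prp}
\begin{proof}
Clearly $\lambda_I(d)=\ell$.
Write $\pi(x_i)=u_{2i}(y-y_i)$, where the $y_i\in F$ are distinct.
Evaluation at $y_1,\dots,y_\ell$ identifies the quotient of $F[y]_{\leq d}$ by the multiples of $\pi(x_1\cdots x_\ell)$ with $F^\ell$.
It sends $\pi(x_i^d)$ to a multiple of the $i$-th row of the matrix $\bigl((y_k-y_i)^d\bigr)_{i,k}$.
This matrix is skew-symmetric of odd size, hence singular.
So $w_0(d)\leq d$.

Since $I$ contains a form of degree $\ell$, we have $x_1^\ell\in\gin(I)$.
Also $\dim I_d=\dim R_{d-\ell}+\ell$, so exactly $\ell$ monomials of $\gin(I)_d$ are not divisible by $x_1^\ell$.
At most $\ell-1$ of them are in the bottom row, because $w_0(d)\leq d$.
Applying strong stability to one that is not in the bottom row gives $x_1^{\ell-1}x_2^{d-\ell}x_3\in\gin(I)$.
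Hence $w_{\eps_3}(d)\geq d-\ell+1$ and $\ubl_I(d)\leq\ell-2$.

If $\ell=3$, then $\ubl_I(d)\geq1$ by Theorem \ref{Bottom}(1) applied to a regular sequence of length $2$.
So $w_0(d)=d$ and $w_{\eps_3}(d)=d-2$.
Now apply Lemma \ref{Truncate} with $\delta=2d-2$.
\end{proof}

\begin{prp}\label{TypeSharp}
Let $\delta\geq\ell$, $t\geq1$ and $\alpha=(\delta-1)t$.
There is an ideal $I$ generated by $\delta$ independent forms of degree $\alpha$ with $\lambda_I(\alpha)\geq\ell$ and $\ubl_I(\alpha+t)=0$.
\end{prp}
\begin{proof}
Take the forms $x_1^{\alpha-it}x_2^{it}$ for $0\leq i\leq\delta-1$, and add $x_{i+2}^\alpha$ to the $i$-th form for $1\leq i\leq\ell-2$.
Their common zero locus is $x_1=\cdots=x_\ell=0$, so $\lambda_I(\alpha)=\ell$.
Modulo $x_3,\dots,x_n$ they generate every form of degree $\alpha+t-1=\delta t-1$.
By semicontinuity the same holds modulo $n-2$ general linear forms.
Thus $x_2^{\alpha+t-1}\in\gin(I)$, and row $\eps_3$ is full in degree $\alpha+t$.
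\end{proof}

\section{Two Questions}\label{Questions}
For regular sequences of length $\ell\geq4$ we have not determined the exact thresholds.
The loss comes from Theorem \ref{Dichotomy}, which lets the numbers $\kappa_m$ fall by only one at each step.
We know no example in which they do so twice in a row while below $\ell$.

\begin{que}
Does $\nu_I(e+\eps_r)\geq d+2$ imply $\ubl_I^{(r,e)}(d)\geq\lambda_I(d-|e|)-1$?
\end{que}

Theorem \ref{Main} gives a positive answer when $\lambda_I(d-|e|)\leq3$.
By Proposition \ref{SkewSharp}, $d+2$ cannot be replaced by $d+1$.

\begin{que}
Does $h_I(d)>0$ imply $h_I(d-1)-h_I(d)\geq\lambda_I(d)-1$?
\end{que}

A positive answer would remove the binomial term from Theorem \ref{CI}, and so make its range exact for every complete intersection.

\end{document}
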